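\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}

\begin{document}

\title{An elementary proof of a Ricci pinching theorem\\
for submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and Vlachos on compact
submanifolds of spheres whose Ricci curvature is bounded below in terms
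of the mean curvature. The pointwise analysis reduces to a bound for the
third fundamental form and one identity. The global step uses neither
currents nor stochastic flows. We also obtain a better bound for the
multiplicity of the Dupin principal normal.
\end{abstract}
{\renewcommand\thefootnote{}\footnotetext{2020 \textit{Mathematics
Subject Classification}: 53C20, 53C40, 53C42.}}

Lawson and Simons \cite{LS} showed that a strict inequality for the
second fundamental form of a compact submanifold of a sphere forces some
of its integral homology groups to vanish. They averaged the second
variation of a mass minimizing current, whose existence is due to
Federer and Fleming \cite{FF}, over the gradients of the height
functions. By means of stochastic flows, Elworthy and Rosenberg
\cite{ER} proved that strictness is needed at only one point.

Vlachos \cite{V} deduced the Lawson--Simons inequality from a strict
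lower bound for the Ricci curvature, and Dajczer and Vlachos \cite{DV}
described what happens when equality is allowed. Their work was
continued for hypersurfaces in \cite{DJV}, and the same criterion was
applied to other bounds in \cite{DV2,GTZ}. In this note we give a
simpler proof of the main result of \cite{DV}, Theorem~1 of that paper.
\vspace{1ex}

Let $f\colon M^n\to\Sf^{n+m}$, $m\geq1$, be an isometric immersion of a
connected manifold into the unit sphere. We write $\a$ for its second
fundamental form, $\mathcal H=(1/n)\tr\a$ for its mean curvature vector
and $H=\|\mathcal H\|$. A normal vector $\eta$ at $x$ is a \emph{Dupin
principal normal} of \emph{multiplicity} $\ell$ when
$$
E_\eta=\{X\in T_xM\colon\a(X,Y)=\<X,Y\>\eta\ \text{ for all }Y\in T_xM\}
$$
has dimension $\ell\geq2$. Given an integer $2\leq k\leq n/2$, set
$$
\lambda=\frac{1}{2k}\big(nH+\sqrt{n^2H^2+4k(n-k)}\big),\qquad
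b=\frac{n(k-1)}{k}(1+H\lambda).
$$
These are the functions $\lambda(n,k,H)$ and $b(n,k,H)$ of \cite{DV}.
The pinching condition is that the unnormalized Ricci curvature satisfies
\begin{equation}
\Ric(X)\geq b\quad\text{for every unit tangent vector }X.\tag{$\ast$}
\end{equation}
It is \emph{strict} at $x$ if no unit vector of $T_xM$ gives equality.

\begin{theorem}\label{main}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq4$, be an isometric immersion of a
compact manifold satisfying $(*)$ everywhere for an integer
$2\leq k\leq n/2$. Then $M^n$ is simply connected, hence orientable,
$$
H_i(M;\Z)=H_{n-i}(M;\Z)=0\quad\text{for }1\leq i\leq k-1,
$$
and one of the following alternatives occurs.
\vspace{1ex}

\noindent $(i)$ $H_k(M;\Z)=H_{n-k}(M;\Z)=0$ and $H_{n-k-1}(M;\Z)$ is
torsion free. This alternative occurs whenever $(*)$ is strict at some
point.
\vspace{1ex}

\noindent $(ii)$ $H_k(M;\Z)\neq0$ and $H_{n-k}(M;\Z)$ is torsion free.
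At every point if $k\geq3$, and at every point where $H\neq0$ if $k=2$,
there is a Dupin principal normal $\eta$ such that $\|\eta\|=\lambda$,
$\mathcal H=(H/\lambda)\eta$ and $\Ric(X)=b$ for all unit $X\in E_\eta$.
Its multiplicity satisfies
$$
k\leq\ell\leq n/2,
$$
and $\ell=n/2$ is possible only where $H=0$. In particular,
$\ell\leq n-k-1$ if $k<n/2$, and $\ell=k$ if $k=n/2$.
\end{theorem}

This is the statement in \cite{DV}, except that the upper bound for
$\ell$ given there when $k<n/2$ is $n-k-1$.

The main observation is that $(*)$ bounds the third fundamental form by
$\lambda^2$. A single identity then gives both the Lawson--Simons
inequality and its equality case. The bound for $\ell$ comes from taking
a trace, whereas in \cite{DV} it requires a further homology vanishing
theorem and a second computation. This occupies Sections~1 and~2, which
already give a complete proof if the criterion of \cite{ER,LS} is quoted,
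as it is in \cite{DV}. In Section~3 we prove the form of that criterion
that we need, using only standard Riemannian geometry and topology.

Several ingredients come from earlier work. The eigenvalue bound in
Lemma~\ref{third} is Lemma~6 of \cite{DV}, whose proof relies on an
estimate for $H$ from \cite{V} that we avoid. The traceless term in
\eqref{identity} is the defect in a Cauchy--Schwarz inequality used in
\cite{DV}. In Section~3, the averaging is that of \cite{LS}, and
Lemma~\ref{small} is a simple case of the deformation argument of
\cite{FF}. Shrinking in place of minimizing is the point of view of
\cite{ER}. Repeated choice among finitely many deformations is used for
energies in Wei's average variational method (see \cite{HW}), and for the
area of two-complexes by Cui and Sun \cite{CS}, under strict
inequalities. To allow equality we put a weight on the volume, a device
familiar from minimal hypersurface theory \cite{SY}. It plays the role of
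the spectral positivity in \cite{ER}.

\section{The pinching condition}

Let $P\subset T_xM$ be a $p$-plane, and let $e_1,\dots,e_n$ be an
orthonormal basis of $T_xM$ whose first $p$ vectors span $P$. Denote by
$\a'$ and $\a''$ the restrictions of $\a$ to $P\times P$ and
$P\times P^\perp$, so that
$$
\|\a'\|^2=\sum_{i,j\leq p}\|\a(e_i,e_j)\|^2,\qquad
\|\a''\|^2=\sum_{i\leq p<j}\|\a(e_i,e_j)\|^2.
$$
We define a continuous function on the bundle of tangent $p$-planes by
\begin{equation}\label{Phi}
\Phi(P)=p(p-1)+\|\tr\a'\|^2-\|\a'\|^2+\|\a''\|^2-\sum_{i\leq p}\Ric(e_i).
\end{equation}
With the third fundamental form $\III(X)=\sum_{j=1}^n\|\a(X,e_j)\|^2$,
the Gauss equation for a unit vector $X$ reads
\begin{equation}\label{gauss}
\Ric(X)=n-1+n\<\mathcal H,\a(X,X)\>-\III(X).
\end{equation}
Substituting \eqref{gauss} in \eqref{Phi} shows that $\Phi\leq0$ is the
Lawson--Simons inequality, written $\Theta_p\leq p(n-p)$ in \cite{DV}.
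Their criterion is used here in the following form, which is proved in
Section~3.

\begin{theorem}[cf.\ \cite{ER,LS}]\label{crit}
Let $f\colon M^n\to\Sf^{n+m}$ be an isometric immersion of a compact
$(p-1)$-connected manifold, $1\leq p\leq n-1$. Suppose that $\Phi\leq0$
on all tangent $p$-planes, and that $\Phi<0$ on all $p$-planes at some
point. Then $\pi_p(M)=0$.
\end{theorem}

The next result collects the pointwise consequences of $(*)$. Call a unit
normal vector $\xi$ \emph{adapted} if $\mathcal H=H\xi$. Where $H=0$,
every unit normal vector is adapted.

\begin{proposition}\label{prop}
Suppose that $(*)$ holds at $x$, and let $P\subset T_xM$ be a $p$-plane
with $1\leq p\leq k$.
\vspace{1ex}

\noindent $(i)$ We have $\Phi(P)\leq0$. The inequality is strict if $p<k$
or if $(*)$ is strict at $x$.
\vspace{1ex}

\noindent $(ii)$ If $\Phi(P)=0$, and if $k\geq3$ or $H(x)\neq0$, then
$P\subset E_{\lambda\xi}$ for some adapted $\xi$.
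\vspace{1ex}

\noindent $(iii)$ If $\xi$ is adapted, then $\Ric(X)=b$ for all unit
$X\in E_{\lambda\xi}$. Moreover, $\dim E_{\lambda\xi}\leq n/2$, with
equality only if $H(x)=0$.
\end{proposition}

The definition of $\lambda$ gives $k\lambda^2=nH\lambda+n-k$ and
$\lambda>nH/k\geq H$. The first relation yields two expressions for $b$:
\begin{equation}\label{b}
b=(k-1)(1+\lambda^2)=n-1+nH\lambda-\lambda^2.
\end{equation}

\begin{lemma}\label{third}
Suppose that $(*)$ holds at $x$ and that $\xi$ is adapted. Then the
eigenvalues of the shape operator $A=A_\xi$ lie in $[nH-\lambda,\lambda]$,
and
$$
\III(X)\leq\lambda^2\quad\text{for all unit }X\in T_xM.
$$
If $H(x)\neq0$, equality implies that $X\in E_{\lambda\xi}$.
\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{b}, condition $(*)$ says that
\begin{equation}\label{pinch}
\III(X)\leq\lambda^2-nH\big(\lambda-\<AX,X\>\big).
\end{equation}
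If $AX=tX$, then $t^2\leq\III(X)$, and \eqref{pinch} gives
$(t-\lambda)(t-nH+\lambda)\leq0$. So all eigenvalues of $A$ lie between
$\lambda$ and $nH-\lambda$. Their mean is $H<\lambda$, hence $\lambda$ is
the upper endpoint. Now \eqref{pinch} gives $\III(X)\leq\lambda^2$.

If equality holds and $H\neq0$, then $\<\a(X,X),\xi\>=\lambda$. This
component accounts for all of $\III(X)=\lambda^2$, and therefore
$\a(X,Y)=\<X,Y\>\lambda\xi$ for every $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
$(i)$ Let $\a'_0$ be the traceless part of $\a'$. Then
$$
\|\tr\a'\|^2=p\|\a'\|^2-p\|\a'_0\|^2\quad\text{and}\quad
\|\a'\|^2=\sum_{i\leq p}\III(e_i)-\|\a''\|^2.
$$
Inserting these in \eqref{Phi} and using $b=(k-1)(1+\lambda^2)$, we obtain
\begin{equation}\label{identity}
\begin{split}
-\Phi(P)={}&p(k-p)(1+\lambda^2)+\sum_{i\leq p}\big(\Ric(e_i)-b\big)\\
&+(p-1)\sum_{i\leq p}\big(\lambda^2-\III(e_i)\big)
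+p\|\a'_0\|^2+(p-2)\|\a''\|^2.
\end{split}
\end{equation}
For $p\geq2$ all five terms are nonnegative. The first is positive if
$p<k$, and the second if $(*)$ is strict. For $p=1$ we have
$\|\a''\|^2\leq\III(e_1)\leq\lambda^2$, so that $-\Phi(P)\geq1$.
\vspace{1ex}

\noindent $(ii)$ Here $p=k$ and all five terms vanish. Thus
$\III(e_i)=\lambda^2$ for $i\leq k$. If $H\neq0$, Lemma~\ref{third} gives
$P\subset E_{\lambda\xi}$ for $\xi=\mathcal H/H$. If $H=0$ and $k\geq3$,
then $\a'_0=0$ and $\a''=0$ say that $P\subset E_\eta$ for
$\eta=(1/k)\tr\a'$. Since $\|\eta\|^2=\III(e_1)=\lambda^2$, we may take
$\xi=\eta/\lambda$.
\vspace{1ex}

\noindent $(iii)$ The first assertion follows from \eqref{gauss} and
\eqref{b}. Put $\ell=\dim E_{\lambda\xi}$. On $E_{\lambda\xi}$ we have
$A=\lambda I$, so $\ell<n$ because $H<\lambda$. By Lemma~\ref{third},
$nH=\tr A\geq\ell\lambda+(n-\ell)(nH-\lambda)$, that is,
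$$
(n-2\ell)\lambda\geq(n-\ell-1)nH\geq0.
$$
Hence $\ell\leq n/2$. As $n\geq4$, equality forces $H=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Apply Proposition~\ref{prop}$(i)$ and Theorem~\ref{crit} successively for
$p=1,\dots,k-1$. We find that $M$ is $(k-1)$-connected, and in particular
simply connected and orientable. Write $H_i=H_i(M;\Z)$. By the Hurewicz
theorem, $H_i=0$ for $1\leq i\leq k-1$ and $H_k\cong\pi_k(M)$.
Poincar\'e duality and the universal coefficient theorem give
$$
H_{n-i}\cong\Hom(H_i,\Z)\oplus\Ext(H_{i-1},\Z).
$$
The last summand vanishes for $1\leq i\leq k$. Hence $H_{n-i}=0$ for
$1\leq i\leq k-1$, and $H_{n-k}\cong\Hom(H_k,\Z)$ is torsion free.
\vspace{1ex}

\noindent $(i)$ Suppose that $H_k=0$. Then $H_{n-k}=0$, and
$H_{n-k-1}\cong\Hom(H_{k+1},\Z)$ is torsion free. If $(*)$ is strict at
some point, Proposition~\ref{prop}$(i)$ and Theorem~\ref{crit} give
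$\pi_k(M)=0$, so we are in this case.
\vspace{1ex}

\noindent $(ii)$ Suppose that $H_k\neq0$. Since $\Phi\leq0$ on $k$-planes
and $\pi_k(M)\neq0$, Theorem~\ref{crit} shows that every tangent space
contains a $k$-plane $P$ with $\Phi(P)=0$. If $k\geq3$ or $H\neq0$ at the
point, Proposition~\ref{prop}$(ii)$ provides a Dupin principal normal
$\eta=\lambda\xi$ with $\mathcal H=H\xi$ and $\ell\geq k$. Its remaining
properties are given by Proposition~\ref{prop}$(iii)$. Finally, if
$k<n/2$, then $\ell\leq n/2<n-k$.\qed

\begin{remark}{\em
If $k=n/2$ in alternative $(ii)$, then $f$ is minimal, since at a point
with $H\neq0$ we would have $k\leq\ell<n/2$. This is the step that
reduces Theorem~2 of \cite{DV} to the classification of Ejiri \cite{E}.
}\end{remark}

\section{Proof of Theorem \ref{crit}}

We shrink a given map $\Sf^p\to M$ until its volume is so small that it
must be null-homotopic.

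Regard $f$ as an immersion into $\R^N$, $N=n+m+1$. For $a\in\R^N$, let
$a^\top$ be the vector field on $M$ obtained by projecting $a$
tangentially, and put
$$
\psi_a(x)=\exp_x\big(a^\top(x)\big).
$$
Each $\psi_a\colon M\to M$ is homotopic to $\psi_0=\mathrm{id}$. Given
$u\in C^\infty(M)$ and a $p$-plane $P\subset T_xM$ with orthonormal basis
$e_1,\dots,e_p$, set
$$
W(a,P)=u(\psi_a(x))\,\|\psi_{a*}e_1\wedge\dots\wedge\psi_{a*}e_p\|.
$$
For $a$ near $0$ the map $\psi_a$ is a local diffeomorphism, and so $W$
is smooth there. We write $\Delta=\tr\Hess$.

\begin{lemma}\label{second}
For every orthonormal basis $a_1,\dots,a_N$ of $\R^N$,
$$
\sum_{j=1}^N\frac{d^2}{dt^2}\Big|_{t=0}W(ta_j,P)=\Delta u(x)+u(x)\Phi(P).
$$
\end{lemma}

\begin{proof}
The left side is the Laplacian of $W(\cdot,P)$ at $0$, so it does not
depend on the basis. We take one made of $f(x)$, a basis of $T_xM$ and a
basis of the normal space in the sphere. For any $a$, the vectors
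$Y_i(t)=(\psi_{ta})_*e_i$ are Jacobi fields along the geodesic
$t\mapsto\psi_{ta}(x)$. Their initial data are $Y_i(0)=e_i$ and
$Y_i'(0)=\nabla_{e_i}a^\top=Be_i$, where
$$
\<BX,Y\>=\big\<\a(X,Y)-\<X,Y\>f(x),a\big\>.
$$

If $a$ is tangent at $x$, then $B=0$, and the Jacobi equation gives
$\<Y_i,Y_j\>=\delta_{ij}-t^2\<R(e_i,a)a,e_j\>+O(t^3)$. The second
derivative of $W(ta,P)$ at $t=0$ is therefore
$$
\Hess u(a,a)-u\sum_{i\leq p}\<R(e_i,a)a,e_i\>.
$$
The tangent vectors thus contribute $\Delta u-u\sum_{i\leq p}\Ric(e_i)$.

If $a$ is orthogonal to $T_xM$, the geodesic is constant and
$Y_i=e_i+tBe_i$. Let $B'$ and $B''$ be the components of $B|_P$ in $P$
and $P^\perp$. The Gram matrix of the $Y_i$ is
$(I+tB')^2+t^2(B'')^*B''$, and the square root of its determinant is
$$
1+t\tr B'+\frac{t^2}{2}\big((\tr B')^2-\|B'\|^2+\|B''\|^2\big)+O(t^3).
$$
For $a=f(x)$ we have $B=-I$, which contributes $p(p-1)u$. For the
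remaining vectors $B=A_a$, and together they contribute
$u(\|\tr\a'\|^2-\|\a'\|^2+\|\a''\|^2)$. Adding up gives the claim.
\end{proof}

For a smooth map $g\colon\Sf^p\to M$, let
$Jg=\|g_*v_1\wedge\dots\wedge g_*v_p\|$, where $v_1,\dots,v_p$ is an
orthonormal tangent basis, and let $\vol(g)=\int_{\Sf^p}Jg$.

\begin{lemma}\label{small}
If $M$ is compact and $(p-1)$-connected, then every smooth map
$g\colon\Sf^p\to M$ of sufficiently small volume is null-homotopic.
\end{lemma}

\begin{proof}
Embed $M$ in some $\R^d$, and let $r\colon U\to M$ be the retraction of a
tubular neighborhood. After a dilation, $U$ contains all points within
$2\sqrt d$ of $M$. Any two metrics on $M$ are comparable, so we may
measure volume in $\R^d$. Assume that $\binom dp\vol(g)<1$.

For each choice of $p$ coordinates, the projection of $g(\Sf^p)$ to the
corresponding torus $(\R/\Z)^p$ has measure at most $\vol(g)$. Hence some
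$c\in[0,1)^d$ projects outside all these $\binom dp$ sets. After
translating everything by $-c$, each point of $g(\Sf^p)$ has at most
$p-1$ integer coordinates. By compactness, there is $0<\delta<1/2$ such
that each has at most $p-1$ coordinates within $\delta$ of $\Z$.

Let $\rho\colon\R\to\R$ equal $j+1/2$ on $[j+\delta,j+1-\delta]$ and be
affine on $[j-\delta,j+\delta]$, for every $j\in\Z$. Then
$|\rho(t)-t|\leq1/2$. Applying $\rho$ to each coordinate of $g$ gives a
continuous map $\tilde g$ into the $(p-1)$-skeleton of the unit cubical
grid with vertices $(\Z+1/2)^d$. The closed faces of this skeleton that
meet $\tilde g(\Sf^p)$ form a finite complex $K$. Since
$\|\tilde g-g\|\leq\sqrt d/2$, both $K$ and the linear homotopy from $g$
to $\tilde g$ lie in $U$. Thus $g=r\circ g$ is homotopic to
$r|_K\circ\tilde g$. But $r|_K$ is null-homotopic, because
$\dim K\leq p-1$ and $M$ is $(p-1)$-connected.
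\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We first choose the weight $u$. By continuity, there are a nonempty open
set $\Omega\subset M$ and $\varepsilon>0$ such that
$\Phi\leq-\varepsilon$ on all $p$-planes at points of $\Omega$. Take a
smooth function $\chi$ supported in $\Omega$ with mean value $1$ on $M$,
and solve $\Delta u=\chi-1$. Adding a large constant to $u$, we arrange
that $\varepsilon\min u>\max\chi$. Then $u>0$ and
$$
\Delta u(x)+u(x)\Phi(P)\leq-1
$$
for every $x\in M$ and every $p$-plane $P\subset T_xM$, whether or not
$x\in\Omega$.

Fix an orthonormal basis $a_1,\dots,a_N$ of $\R^N$. By Lemma~\ref{second}
and Taylor's formula,
$$
\frac{1}{2N}\sum_{j=1}^N\big(W(ta_j,P)+W(-ta_j,P)\big)
\leq u(x)-\frac{t^2}{2N}+O(t^3),
$$
uniformly on the compact bundle of $p$-planes. Hence we can fix $t>0$ and
$0<\theta<1$ such that the left side is at most $\theta u(x)$ for all $x$
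and $P$.

For a smooth map $g\colon\Sf^p\to M$, put
$V(g)=\int_{\Sf^p}(u\circ g)Jg$. By the chain rule, the integrand of
$V(\psi_a\circ g)$ at $y$ is $W(a,g_*T_y\Sf^p)Jg(y)$ if $Jg(y)\neq0$, and
zero otherwise. So the mean of the $2N$ numbers
$V(\psi_{\pm ta_j}\circ g)$ is at most $\theta V(g)$. In particular, $g$
is homotopic to a smooth map $g_1$ with $V(g_1)\leq\theta V(g)$.
Repeating this step and using $\vol\leq V/\min u$, we see that $g$ is
homotopic to maps of arbitrarily small volume. By Lemma~\ref{small} it is
null-homotopic. Every homotopy class contains a smooth map, and so
$\pi_p(M)=0$.
\end{proof}

\end{document}
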